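\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\width}{width}

\begin{document}

\begin{center}
\large\bfseries Cubical groups and weak systolicity
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove the conjecture of Damian Osajda that some CAT(0) cubical groups are not weakly systolic. Our obstructions apply to all graphs with convex balls. We show that $\Z^3$ does not embed quasi-isometrically in such a graph, and that in a group acting geometrically on such a graph the centraliser of any element of infinite order is virtually the product of a free group with $\Z$. Consequently, a product of two infinite finitely generated groups is virtually weakly systolic exactly when both factors are virtually free. Finally, we show that there is a compact nonpositively curved square complex whose fundamental group is not virtually weakly systolic.
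\end{abstract}

\section{Introduction}

This note is about the large-scale geometry of weakly systolic complexes (introduced in \cite{O2}) and of graphs with convex balls (studied in \cite{CCG}). We begin by recalling both notions. Graphs are assumed to be simple and connected and to have no infinite cliques. We identify a graph with its set of vertices, equipped with the combinatorial metric $d$.

\begin{defin}
The \emph{interval} $I(p,q)$ is the union of all geodesics joining the vertices $p$ and $q$. A set of vertices is \emph{convex} if it contains the interval between any two of its elements. A \emph{CB-graph} is a graph in which every ball $B_r(p)=\{v: d(p,v)\le r\}$ is convex. A group acting geometrically on a CB-graph is a \emph{CB-group}.
\end{defin}

\begin{defin}
A flag simplicial complex is \emph{weakly systolic} if for every vertex $p$ and every simplex $\sigma$ with all vertices at distance $r+1$ from $p$, the vertices of $B_r(p)$ adjacent to the whole of $\sigma$ span a non-empty simplex. A group acting geometrically on such a complex is \emph{weakly systolic}.
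\end{defin}

The $1$-skeleton of a weakly systolic complex is a CB-graph (\cite{O2,CO}), so weakly systolic groups are CB-groups.

Weak systolicity arose from the search for a theory containing both the systolic groups of \cite{JS1} and the \emph{CAT(0) cubical} groups, i.e.\ those acting geometrically on CAT(0) cube complexes. Osajda proved that systolic groups and CAT($-1$) cubical groups are weakly systolic, and conjectured that some CAT(0) cubical groups are not (\cite[Section 1.3]{O2}). As far as we know, the conjecture has remained open.

For systolic groups several obstructions are known. They do not contain $\Z^3$, and a product of two infinite groups can be systolic only if both factors are virtually free (\cite{JS2}, see also \cite{O1}). Centralisers of elements of infinite order are virtually of the form $F_n\times\Z$, as conjectured by Wise and proved by Osajda and Prytu\l a \cite[Corollary 5.8]{OPry}. The results of \cite{JS2,O1} reflect the absence of large essential $2$-spheres in systolic complexes, a property which persists under an additional condition on links (\cite{OS}). It fails for weakly systolic complexes in general, since these can be quasi-isometric to $\mathbb H^3$ or $\mathbb H^4$. We work instead with the following sets.

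\begin{defin}
For an integer $0\le r\le d(p,q)$, the \emph{layer} $L_r(p,q)$ is the set of vertices of $I(p,q)$ at distance $r$ from $p$.
\end{defin}

The paper has three parts. In Section \ref{layers} we show that layers in CB-graphs are tree-like, and we deduce:

\begin{thm}[see Theorem \ref{rank}]\label{intro-rank}
There is no quasi-isometric embedding of $\Z^3$ into a CB-graph.
\end{thm}

This already confirms Osajda's conjecture. Since abelian subgroups of CAT(0) groups are undistorted, we have:

\begin{cor}
A CAT(0) cubical group containing $\Z^3$ is not quasi-isometric to any weakly systolic group.
\end{cor}

In Section \ref{centralisers} we follow a layer $L_r(p,q)$ while $q$ moves along a path. This gives an obstruction which also applies to groups with $2$-dimensional asymptotic cones.

\begin{thm}[see Theorem \ref{main}]\label{intro-main}
In a CB-group, the centraliser of any element of infinite order has a finite-index subgroup isomorphic to $F_n\times\Z$ for some $n\ge0$.
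\end{thm}

In particular, the product of a closed hyperbolic surface group with $\Z$ is not a subgroup of any weakly systolic group. We also obtain a complete answer for products, up to finite index:

\begin{cor}[see Corollary \ref{products}]
A product of two infinite finitely generated groups is virtually weakly systolic if and only if both factors are virtually free.
\end{cor}

In Section \ref{squares} we prove that the conjecture holds in the lowest possible dimension. We use the square complex for which Elsner and Przytycki \cite{EP} proved the corresponding systolic statement.

\begin{thm}[see Corollary \ref{nonvirt}]\label{intro-square}
There is a compact nonpositively curved square complex whose fundamental group is not virtually a CB-group.
\end{thm}

\section{CB-graphs have no quasi-flats of dimension three}\label{layers}

From now on $X$ is a CB-graph. Convexity of balls has the following immediate consequence.
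\begin{itemize}
\item[(V)] Any two neighbours of a vertex $v$ which are closer to $p$ than $v$ are equal or adjacent.
\end{itemize}
In particular every $4$-cycle in $X$ has a diagonal. Note also that every layer is convex, being the intersection of two balls.

Three vertices form a \emph{metric triangle} if any two of the three intervals between them meet only in their common endpoint. Chalopin, Chepoi and Giocanti proved the following.

\begin{thm}[\cite{CCG}]\label{triangles}
A metric triangle in a CB-graph either is equilateral or has sides of lengths $2$, $2$, $1$.
\end{thm}

\begin{lem}\label{basic}
Let $p,q,v,w$ be vertices of $X$.
\begin{enumerate}[\rm(a)]
\item If $v$ and $w$ are adjacent and equidistant from $p$, then there is a vertex $t\in I(p,v)\cap I(p,w)$ with $d(t,v)=d(t,w)\le2$.
\item There is a vertex $u\in I(v,w)\cap I(v,p)$ with $d(v,u)\ge d(v,p)-d(w,p)-1$.
\item If $e=d(p,v)+d(v,q)-d(p,q)$ and $0\le r\le d(p,q)$, then
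$$d\big(v,L_r(p,q)\big)\le 2e+2+|d(p,v)-r|.$$
\end{enumerate}
\end{lem}

\begin{proof}
Consider the triples $v_0,w_0,p_0$ satisfying
$$d(v,w)=d(v,v_0)+d(v_0,w_0)+d(w_0,w)$$
and the two analogous equalities for $d(v,p)$ and $d(w,p)$. Choose one with the least perimeter. It is a metric triangle, since for instance $v_0$ may be replaced by any vertex of $I(v_0,w_0)\cap I(v_0,p_0)$. By Theorem \ref{triangles} its sides differ in length by at most $1$.

In case (a) this triangle is not a point, as otherwise one of $v,w$ would lie on a geodesic from the other to $p$. Hence $v_0=v$ and $w_0=w$, and we take $t=p_0$. For (b) we take $u=v_0$, because
$$d(v,p)-d(w,p)\le d(v,v_0)+d(v_0,p_0)-d(w_0,p_0)\le d(v,v_0)+1.$$
For (c) we choose in the same way a triangle $v_0,p_0,q_0$ for the triple $v,p,q$. Then
$$e=2d(v,v_0)+d(v_0,p_0)+d(v_0,q_0)-d(p_0,q_0)\ge d(v,p_0)-1.$$
We reach $L_r(p,q)$ from $p_0$ in at most $e+1+|d(p,v)-r|$ steps along a geodesic from $p$ to $q$.
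\end{proof}

For systolic complexes, parts (b) and (c) of the next lemma are due to Osajda and Przytycki \cite{OPrz}. Part (a) is what allows us to prove them for all CB-graphs.

\begin{lem}\label{local}
Let $L=L_r(p,q)$ be a layer.
\begin{enumerate}[\rm(a)]
\item Any two or three pairwise adjacent vertices of $L$ have a common neighbour in $L_{r-1}(p,q)$.
\item There is no path $x_1x_2x_3x_4$ in $L$ with $d(x_1,x_3)=d(x_2,x_4)=2$ whose vertices have a common neighbour in $L$.
\item Every $5$-cycle in $L$ has a diagonal.
\item If $x,y\in L$ are adjacent and equidistant from $c\in L$, then they have a common neighbour in $I(c,x)\cap I(c,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $L'=L_{r-1}(p,q)$. Since $L$ is convex, the neighbours in $L$ of a vertex of $L'$ are pairwise adjacent.

(a) Let $x,y\in L$ be adjacent and take $t\in I(p,x)\cap I(p,y)$ from Lemma \ref{basic}(a). We may assume $d(t,x)=2$. Choose geodesics $tx'x$ and $ty'y$. The vertices $x',y'\in L'$ are closer to $q$ than $t$, so by (V) they are equal or adjacent. In the second case the cycle $xyy'x'$ has a diagonal. In both cases $x'$ or $y'$ is a common neighbour of $x$ and $y$.

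Now let $x,y,w\in L$ be pairwise adjacent. Choose $a\in L'$ adjacent to $x,y$ and $b\in L'$ adjacent to $y,w$. If $a\ne b$, then they are adjacent by (V), and a diagonal of the cycle $xabw$ shows that $a$ or $b$ is as required.

(b) Suppose that $y\in L$ is a common neighbour. Choose $a\in L'$ adjacent to $y,x_1,x_2$ and $b\in L'$ adjacent to $y,x_3,x_4$. Then $a$ is not adjacent to $x_3$, and $b$ is not adjacent to $x_2$. Thus $a\ne b$, and by (V) we get a cycle $ax_2x_3b$ with no diagonal, which is impossible.

(c) We use induction on $r$, the case $r=0$ being trivial. Suppose that $(x_i)_{i\in\Z/5}$ is a cycle in $L$ with no diagonal. Choose $a_i\in L'$ adjacent to $x_i$ and $x_{i+1}$. It is adjacent to no other $x_j$, so the $a_i$ are distinct. By (V) they form a $5$-cycle in $L'$, which by induction has a diagonal $a_ia_{i+2}$. But then the cycle $a_ix_{i+1}x_{i+2}a_{i+2}$ has no diagonal.

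(d) Take $t\in I(c,x)\cap I(c,y)$ from Lemma \ref{basic}(a). We may assume that there are geodesics $tx'x$ and $ty'y$ with $x'\ne y'$. By (c) the cycle $tx'xyy'$ has a diagonal, which cannot contain $t$. If it is $x'y'$, then the cycle $xyy'x'$ has a diagonal as well. So $x'$ or $y'$ is as required.
\end{proof}

The following is a sharp form of Manning's bottleneck property \cite{M}.

\begin{prop}\label{bottleneck}
Let $L$ be a layer, let $u,u'\in L$ and let $c\in I(u,u')$. If $v$ is joined to $u$ by a path in $L\setminus B_1(c)$, then $c\in I(v,u')$. In particular, every path in $L$ from $u$ to $u'$ meets $B_1(c)$.
\end{prop}

\begin{proof}
We first show that any path $x_0x_1x_2\dots$ in $L$ with $d(x_{i-1},x_{i+1})=2$ for all $i$ is a geodesic. Assume inductively that $d(x_0,x_n)=n\ge2$. By (V) we have $d(x_0,x_{n+1})\ne n-1$. Suppose that $d(x_0,x_{n+1})=n$. Lemma \ref{local}(d) gives a common neighbour $t$ of $x_n$ and $x_{n+1}$ lying in $L_{n-1}(x_0,x_n)$. It is distinct from $x_{n-1}$, hence adjacent to it by (V). By Lemma \ref{local}(a), the vertices $t$ and $x_{n-1}$ have a common neighbour $s\in L_{n-2}(x_0,x_n)\subset L$. The path $sx_{n-1}x_nx_{n+1}$ and the vertex $t$ contradict Lemma \ref{local}(b). Thus $d(x_0,x_{n+1})=n+1$.

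It suffices to prove the proposition for $v$ adjacent to $u$. There is a vertex $t\ne c$ in $I(c,u)\cap I(c,v)$: we take the one of $u,v$ which is closer to $c$, or use Lemma \ref{local}(d) if they are equidistant. Concatenate geodesics from $u'$ to $c$, from $c$ to $t$ and from $t$ to $v$. The first two together form a geodesic, and so do the last two. By the previous paragraph the whole path is a geodesic.
\end{proof}

\begin{thm}[Theorem \ref{intro-rank}]\label{rank}
There is no quasi-isometric embedding $\Z^3\to X$.
\end{thm}

\begin{proof}
Such an embedding would induce a bi-Lipschitz embedding $\Psi$ of $\R^3$ into an asymptotic cone of $X$. By Kirchheim's theorem \cite{K}, for almost every $a_0\in\R^3$ there is a seminorm $\|\cdot\|$ with
$$d(\Psi(a),\Psi(b))=\|a-b\|+o(|a-a_0|+|b-a_0|).$$
It is a norm because $\Psi$ is bi-Lipschitz. Hence for every finite $F\subset\R^3$ and every $\delta>0$ there are arbitrarily large $\lambda$ and maps $\phi\colon F\to X$ such that
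\begin{equation}\label{approx}
\big|d(\phi(a),\phi(b))-\lambda\|a-b\|\big|\le\delta\lambda\qquad\text{for }a,b\in F.
\end{equation}

Let $\xi$ be a unit vector at which the norm is differentiable, and let $\Sigma$ be the set of unit vectors in the kernel of the derivative. Fix $a\in\Sigma$. The points $\pm a$ divide the circle $\Sigma$ into two closed arcs. Given a small $\delta>0$, choose a finite set $F_0\subset\Sigma$ containing $\pm a$ whose consecutive points are at distance at most $\delta$. By differentiability there is $R\ge1$ with $\big|\|R\xi\pm b\|-R\big|\le\delta$ for all $b\in F_0$.

Apply \eqref{approx} to $F=F_0\cup\{\pm R\xi\}$ with $\lambda\ge3/\delta$, and put
$$L=L_{\lfloor\lambda R\rfloor}\big(\phi(R\xi),\phi(-R\xi)\big).$$
By Lemma \ref{basic}(c), for each $b\in F_0$ there is $\phi'(b)\in L$ within distance $13\delta\lambda$ of $\phi(b)$. Let $c$ be a middle vertex of a geodesic from $\phi'(a)$ to $\phi'(-a)$. Joining the images of consecutive points of $F_0$ by geodesics, we obtain from each of the two arcs a path in $L$. By Proposition \ref{bottleneck} both paths meet $B_1(c)$. So there are points $b_1,b_2$, one on each arc, with
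$$\|b_1-b_2\|=O(\delta)\qquad\text{and}\qquad\|b_i\pm a\|=1+O(\delta).$$
Letting $\delta\to0$ we find a common point of the two arcs other than $\pm a$, a contradiction.
\end{proof}

\begin{rem}
The theorem does not extend to coarse embeddings. A cocompact right-angled reflection group of $\mathbb H^4$ is weakly systolic by \cite[Theorem C]{O2}, and a horosphere provides a coarse embedding of $\Z^3$.
\end{rem}

\section{Centralisers in CB-groups are virtually $F_n\times\Z$}\label{centralisers}

In the rest of the paper $G$ is a group acting geometrically on $X$ (so $X$ is locally finite) and $x\in X$ is a base vertex. We need a second result of Chalopin, Chepoi and Giocanti.

\begin{thm}[\cite{CCG}]\label{normal}
There is a $G$-invariant family of geodesics in $X$, called \emph{normal paths}, which joins all ordered pairs of vertices and has the two-sided fellow traveller property: if the initial vertices of two normal paths are within distance $D$, and so are their terminal vertices, then their $i$-th vertices are within a distance depending only on $D$. Moreover, $G$ is biautomatic.
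\end{thm}

We use the following standard facts about biautomatic groups. Finitely generated abelian subgroups are undistorted. The centraliser of an element is finitely presented and has finitely generated centre (\cite{GS}, \cite[Chapter III.$\Gamma$.4]{BH}). An infinite biautomatic group contains an element of infinite order (\cite{ECH}).

Here is the main result of the paper.

\begin{thm}\label{main}
If $z\in G$ has infinite order, then $C_G(z)/\langle z\rangle$ is virtually free.
\end{thm}

Theorem \ref{intro-main} follows, since central extensions of free groups split. We record two further consequences before turning to the proof.

\begin{cor}
If $H$ is a one-ended finitely generated group, then no central extension of $H$ by $\Z$ is a subgroup of a CB-group. In particular $H\times\Z$ is not.
\end{cor}

\begin{cor}\label{products}
For infinite finitely generated groups $G_1,G_2$ the following are equivalent:
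\begin{enumerate}[\rm(i)]
\item $G_1$ and $G_2$ are virtually free,
\item $G_1\times G_2$ is virtually systolic,
\item $G_1\times G_2$ is virtually weakly systolic,
\item $G_1\times G_2$ is virtually a CB-group.
\end{enumerate}
\end{cor}

\begin{proof}
Elsner and Przytycki \cite{EP} proved that $F_m\times F_n$ is systolic, which gives (i)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) were recalled in the introduction. Suppose that $G\le G_1\times G_2$ is a CB-group of finite index. It has an element of infinite order, so one of the factors, say $G_2$, contains an element $z\in G$ of infinite order. Then $G\cap G_1$ embeds in $C_G(z)/\langle z\rangle$, so $G_1$ is virtually free. Being infinite, it also contains an element of infinite order, and we can exchange the roles of the factors.
\end{proof}

The proof of Theorem \ref{main} rests on a combinatorial proposition. For vertices $p^+,p^-\in X$ we write
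$$f^\pm(v)=d(v,p^\pm),\qquad e(v)=f^+(v)+f^-(v)-d(p^+,p^-).$$
Statements involving $\pm$ are meant for both signs.

\begin{lem}\label{descent}
Let $v,w$ be vertices and let $m^\pm$ be integers with $f^\pm(w)<m^\pm$. Put $k^\pm=\max\{0,f^\pm(v)-m^\pm\}$. Then $I(v,w)$ contains
\begin{enumerate}[\rm(a)]
\item a vertex $u$ with $f^+(u)\le m^+$ and $d(v,u)\le k^+$,
\item a vertex $u'$ with $f^\pm(u')\le m^\pm$ and $d(v,u')\le k^++k^-$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{basic}(b) there is $u\in I(v,w)\cap I(v,p^+)$ at distance $k^+$ from $v$, which proves (a). Convexity of balls gives $f^-(u)\le m^-+k^-$. Applying (a) to $u,w$ with the signs exchanged, we get $u'\in I(u,w)$ with $f^-(u')\le m^-$ and $d(u,u')\le k^-$. By convexity again, $f^+(u')\le m^+$.
\end{proof}

The function $e$ is $2$-Lipschitz. Condition (3) below says that, starting from a vertex of the path, it cannot decrease at more than half that rate.

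\begin{prop}\label{persistence}
Let $C\ge0$ be an integer and let $K=3C+7$. Suppose that a path $v_0v_1\dots v_\ell$ in $X$ satisfies:
\begin{enumerate}[\rm(1)]
\item $e(v_0)\ge2K+2$,
\item $f^\pm(v_i)\ge f^\pm(v_0)-C$ for all $i$, and $f^\pm(v_\ell)\le f^\pm(v_0)+C$,
\item $e(v_i)-e(w)\le d(v_i,w)+C$ for all $i$ and all $w\in B_{2K}(v_0)$.
\end{enumerate}
Then $d(v_0,v_\ell)\le7K$.
\end{prop}

\begin{proof}
We may assume $\ell\ge1$. By (1) the numbers $f^\pm(v_0)-K-1$ are non-negative and their sum is at least $d(p^+,p^-)$. So there is a vertex $w$ with $f^\pm(w)<f^\pm(v_0)-K$. Lemma \ref{descent}(b) gives a vertex $o$ with $f^\pm(o)\le f^\pm(v_0)-K$ and $d(v_0,o)\le2K$. Put
$$g^\pm=f^\pm-f^\pm(o),\qquad N^\pm=\{v: g^\pm(v)\le1\},\qquad r=K-2C-1.$$
The sets $N^\pm$ are balls containing $o$. We have $K\le g^\pm(v_0)\le2K$, and conditions (2) and (3) give
\begin{equation}\label{far}
g^\pm(v_i)\ge K-C,\qquad d(o,v_i)\ge g^+(v_i)+g^-(v_i)-C.
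\end{equation}
In particular the layers $L^i=L_r(o,v_i)$ are defined.

\smallskip
\emph{Step 1. For $i<\ell$ the set $L^i\cap L^{i+1}$ meets both $N^+$ and $N^-$.}
There is $t\in I(o,v_i)\cap I(o,v_{i+1})$ with $d(t,v_i)\le2$: we take the one of $v_i,v_{i+1}$ closer to $o$, or use Lemma \ref{basic}(a). By convexity $g^+(t)\le g^+(v_i)$. Lemma \ref{descent}(a) gives $u\in I(t,o)\cap N^+$ with $d(t,u)\le g^+(v_i)-1$. By \eqref{far},
$$d(o,u)\ge d(o,v_i)-g^+(v_i)-1\ge g^-(v_i)-C-1\ge r.$$
A geodesic from $o$ to $u$ stays in $N^+$, and its vertex at distance $r$ from $o$ belongs to $L^i\cap L^{i+1}$. The argument for $N^-$ is the same.

\smallskip
\emph{Step 2. There are $u^\pm\in L^0\cap N^\pm$ and $c\in I(u^+,u^-)$ with $g^\pm(c)\ge3$.}
Every $w\in L^0$ satisfies $d(v_0,w)\le2K-r$, so by (3)
$$g^+(w)+g^-(w)\ge2K-(2K-r)-C=6.$$
Choose $u^\pm\in L^0\cap N^\pm$ by Step 1. Then $g^+(u^+)\le1$ and $g^+(u^-)\ge5$. A geodesic from $u^+$ to $u^-$ lies in $L^0$ and contains a vertex $c$ with $g^+(c)=3$. It follows that $g^-(c)\ge3$.

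\smallskip
\emph{Step 3. For every $i$ and all $w^\pm\in L^i\cap N^\pm$ we have $c\in I(w^+,w^-)$.}
The sets $L^i\cap N^\pm$ are convex and disjoint from $B_1(c)$. By Proposition \ref{bottleneck}, if the assertion holds for one pair $w^\pm$ in $L^i$, then it holds for all such pairs. Thus it holds in $L^0$ by Step 2, and it passes from $L^i$ to $L^{i+1}$ by Step 1.

\smallskip
Since $c\notin N^+$, Step 3 shows that $L^\ell$ is disjoint from $N^+\cap N^-$. On the other hand, $g^\pm(v_\ell)\le2K+C$, so Lemma \ref{descent}(b) gives $u\in I(v_\ell,o)\cap N^+\cap N^-$ with $d(v_\ell,u)\le4K+2C$. As $I(o,u)\subset N^+\cap N^-$, we must have $d(o,u)<r$. Hence $d(o,v_\ell)\le5K$ and $d(v_0,v_\ell)\le7K$.
\end{proof}

The vertices $p^\pm$ will be taken far apart on an orbit of $z$. The next lemma shows that this orbit is a geodesic up to a bounded error. The second half of its proof is the graph case of Burago's theorem on periodic metrics \cite{B}.

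\begin{lem}\label{defect}
If $z\in G$ has infinite order, then there are $\tau>0$ and $A$ such that $n\tau\le d(x,z^nx)\le n\tau+A$ for all $n\ge0$.
\end{lem}

\begin{proof}
Let $\tau=\lim d(x,z^nx)/n$. It is positive because $\langle z\rangle$ is undistorted, and the lower bound follows from subadditivity.

Let $g_1,\dots,g_m$ generate $C_G(z)$. The elements of $G$ commuting with all the $g_i$ form the centre $Z$ of $C_G(z)$. Let $X_D$ be the (possibly disconnected) subgraph spanned by the vertices $v$ with $d(v,g_iv)\le D$ for all $i$. The group $Z$ acts on it cocompactly. Indeed, write $v\in X_D$ as $gv_0$, with $v_0$ in a fixed finite set. There are finitely many possibilities for $v_0$ and the tuple $(g^{-1}g_ig)_i$, and these data determine the $Z$-orbit of $v$. Since $d(z^nx,g_iz^nx)=d(x,g_ix)$, Theorem \ref{normal} gives $D$ such that for all $n$ the normal paths from $x$ to $z^nx$ lie in $X_D$.

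Choose a free abelian subgroup $Z'\le Z$ of finite index containing $z$. It acts freely on $X_D$ with finite quotient $Q$. List all the non-trivial closed edge paths in $Q$ whose length does not exceed the number of vertices of $Q$. Let $l_j$ be their lengths and $h_j\in Z'$ the corresponding deck transformations. A normal path from $x$ to $z^nx$ projects to a closed path in $Q$, which decomposes into paths from the list. Divide their multiplicities by $n$ and pass to a convergent subsequence. We obtain real numbers $a_j\ge0$ with
$$z=\sum a_jh_j\ \text{ in }Z'\otimes\R,\qquad\tau=\sum a_jl_j.$$
Each $h_j$ moves some vertex by at most $l_j$, so $d(x,h_j^kx)-kl_j$ is bounded above for $k\ge0$. Moreover, $z^n$ differs from $\prod h_j^{\lfloor na_j\rfloor}$ by an element of a fixed finite subset of $Z'$. The upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $C_G(z)/\langle z\rangle$ is finitely presented. By Dunwoody's theorem \cite{D} it is the fundamental group of a finite graph of groups with finite edge groups, whose vertex groups are finitely generated and have at most one end. It therefore suffices to derive a contradiction from the existence of a finitely generated group $\Gamma$ with $z\in\Gamma\le C_G(z)$ and $\Gamma/\langle z\rangle$ one-ended.

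Let $Y\subset X$ be a connected $\Gamma$-invariant subgraph containing $x$, with $Y/\Gamma$ finite. We write $O(1)$ for quantities bounded in terms of $X,Y,\Gamma,x$ and $z$ only. Vertices of $Y$ at distance $O(1)$ in $X$ are at distance $O(1)$ in $Y$. Since $z$ is central in $\Gamma$, Lemma \ref{defect} gives
$$d(v,z^nv)=|n|\tau+O(1)\qquad\text{for }v\in Y,\ n\in\Z.$$
The quotient $\bar Y=Y/\langle z\rangle$ is locally finite, cocompact and one-ended. Up to automorphisms it has only finitely many subsets of diameter at most $D$, and the complement of each has just one infinite component. Hence:
\begin{itemize}
\item[($*$)] For every $D$ there is $D'$ such that if a set of diameter at most $D$ meets all paths between $y,y'\in\bar Y$, then $y$ or $y'$ lies within distance $D'$ of this set.
\end{itemize}

For $v\in X$ define
$$\beta^\pm(v)=\liminf_{n\to\infty}\big(d(v,z^{\pm n}x)-n\tau\big),\qquad\eps(v)=\beta^+(v)+\beta^-(v).$$
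The functions $\beta^\pm$ are finite and $1$-Lipschitz, and $\beta^\pm(zv)=\beta^\pm(v)\mp\tau$. So $\eps$ induces a $2$-Lipschitz function on $\bar Y$. By Lemma \ref{defect}, no term of the sequence defining $\beta^\pm(v)$ exceeds an earlier term by more than $A$, so its upper and lower limits differ by at most $A$. Consequently, given any finite set of vertices, for $p^\pm=z^{\pm n}x$ with $n$ large enough we have on this set
\begin{equation}\label{busemann}
f^\pm=\beta^\pm+n\tau+O(1),\qquad e=\eps+O(1).
\end{equation}
The bounds do not depend on the finite set.

We claim that
\begin{equation}\label{slope}
\eps(v)-\eps(w)\le d(v,w)+O(1)\qquad\text{for }v\in Y,\ w\in X.
\end{equation}
Put $\alpha=\beta^+(v)-\beta^+(w)$. If $\alpha\le0$, this holds because $\beta^-$ is $1$-Lipschitz. Otherwise let $v'=z^{\lceil\alpha/\tau\rceil}v$, so that
$$d(v,v')\le\alpha+O(1),\qquad\beta^+(v')\le\beta^+(w),\qquad\beta^-(v')\ge\beta^-(v)+\alpha.$$
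By Lemma \ref{basic}(b) there is $u\in I(v',v)\cap I(v',w)$ with $d(v',u)\ge d(v',w)-d(v,w)-1$. Convexity of balls and \eqref{busemann} give $\beta^+(u)\le\beta^+(w)+O(1)$. Hence $d(v,u)\ge\alpha-O(1)$, and so $d(v',u)=O(1)$. Therefore
$$d(v,w)+O(1)\ge d(v',w)\ge\beta^-(v')-\beta^-(w)\ge\eps(v)-\eps(w),$$
which is \eqref{slope}.

For each $y\in\bar Y$ choose a lift $s(y)\in Y$ at which $|\beta^+-\beta^-|\le\tau$. Then
\begin{equation}\label{section}
\beta^\pm(s(y))=\tfrac12\eps(y)+O(1).
\end{equation}
If $y$ and $y'$ are adjacent, then $s(y')$ is the image of a neighbour of $s(y)$ under a bounded power of $z$, so $d(s(y),s(y'))=O(1)$. We now consider two cases.

\smallskip
\emph{Case 1: $\eps$ is unbounded on $\bar Y$.}
Let $E>\eps(x)$ be large and let $U$ be a component of the subgraph of $\bar Y$ spanned by $\{\eps>E\}$. Let $\partial U$ be the set of vertices of $U$ having a neighbour outside $U$. On $\partial U$ we have $E<\eps\le E+2$.

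Take $y,y'\in\partial U$ and a path between them in $U$. Apply $s$ to its vertices and join consecutive images by geodesics. This gives a path $v_0\dots v_\ell$ in $X$ from $s(y)$ to $s(y')$, at distance $O(1)$ from $Y$. By \eqref{section} we have $\beta^\pm(v_i)\ge E/2-O(1)$, and $\beta^\pm=E/2+O(1)$ at both endpoints. In view of \eqref{busemann} and \eqref{slope}, there is an integer $C=O(1)$ such that conditions (2) and (3) of Proposition \ref{persistence} hold for $n$ large enough. Condition (1) holds as well once $E$ exceeds a fixed constant. Thus $d(s(y),s(y'))=O(1)$.

It follows that the diameter of $\partial U$ is at most some $D$ independent of $E$ and $U$. Take $D'$ from ($*$). Choose $E>\eps(x)+2D'$, and choose $U$ containing a vertex $y$ with $\eps(y)>E+2+2D'$. Then $\partial U$ separates $y$ from the image of $x$, and is at distance greater than $D'$ from both. This contradicts ($*$).

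\smallskip
\emph{Case 2: $\eps$ is bounded on $\bar Y$.}
Take $y,y'\in\bar Y$ and a finite family of paths between them. By \eqref{busemann}, \eqref{section} and Lemma \ref{basic}(c), for large $n$ the images under $s$ of all their vertices lie at distance $O(1)$ from the layer $L=L_{\lfloor n\tau\rfloor}(p^+,p^-)$. Replace these images by nearest vertices of $L$ and join consecutive ones by geodesics. We obtain paths in $L$ with common endpoints. Let $c$ be a middle vertex of a geodesic between these endpoints. Then
\begin{equation}\label{middle}
d(c,s(y))\ \text{ and }\ d(c,s(y'))\ \text{ equal }\ \tfrac12d(s(y),s(y'))+O(1).
\end{equation}
By Proposition \ref{bottleneck}, each path of the family meets $s^{-1}(B_\rho(c))$, where $\rho=O(1)$.

Only finitely many vertices $c$ satisfy \eqref{middle}, and the finite family was arbitrary. So for one such $c$ the set $s^{-1}(B_\rho(c))$ meets all paths from $y$ to $y'$. This set has diameter $O(1)$. By ($*$), one of $s(y),s(y')$ is at distance $O(1)$ from $c$, and \eqref{middle} gives $d(s(y),s(y'))=O(1)$. Thus $\bar Y$ is bounded, a contradiction.
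\end{proof}

\section{A square complex whose fundamental group is not weakly systolic}\label{squares}

Consider the following HNN-extension of the Klein bottle group:
$$\Lambda=\langle\alpha,\beta,\gamma\mid\beta\alpha=\alpha\beta^{-1},\ \alpha=\gamma\beta\gamma^{-1}\rangle.$$
It is the fundamental group of a compact nonpositively curved square complex. Elsner and Przytycki \cite[Section 3]{EP} proved that it is not systolic, by showing that the conjugate elements $\alpha^2$ and $\beta^2$ would translate a systolic flat in directions of different kinds. We follow their idea, with the layers of Section \ref{layers} in place of the systolic flat torus theorem.

\begin{thm}\label{klein}
The group $\Lambda$ is not a subgroup of any CB-group.
\end{thm}

The same section of \cite{EP} provides a compact nonpositively curved square complex whose fundamental group contains $\Lambda$ and has no proper subgroups of finite index. So we obtain:

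\begin{cor}[Theorem \ref{intro-square}]\label{nonvirt}
There is a compact nonpositively curved square complex whose fundamental group is not virtually a CB-group.
\end{cor}

\begin{proof}[Proof of Theorem \ref{klein}]
Let $\width(p,q)$ be the largest diameter of a layer of $I(p,q)$. Suppose that $d(p,p')\le\eta$ and $d(q,q')\le\eta$. By Lemma \ref{basic}(c), each layer of $I(p,q)$ lies within distance $11\eta+2$ of a single layer of $I(p',q')$. Hence
\begin{equation}\label{stable}
\width(p,q)\le\width(p',q')+22\eta+4.
\end{equation}
Moreover, if $p'$ and $q'$ lie in a common layer, then $\width(p',q')\le2$ by Proposition \ref{bottleneck}. Call $g\in G$ \emph{wide} if $\limsup_n\width(x,g^nx)/n>0$. By \eqref{stable} this does not depend on $x$, so it is invariant under conjugation.

Suppose that $\Lambda\le G$. The elements $a=\alpha^2$ and $b=\beta^2$ generate an undistorted $\Z^2$. The stable length $g\mapsto\lim d(x,g^nx)/n$ thus extends to a norm on $\Z^2\otimes\R$, and $d(x,gx)=\|g\|+o(\|g\|)$ for $g\in\Z^2$. Conjugation by $\alpha$ fixes $a$ and inverts $b$, so $\|sa+tb\|=\|sa-tb\|$.

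We first show that the norm is differentiable at $a$ or at $b$. The function $t\mapsto\|a+tb\|$ is convex and even. If the norm is not differentiable at $a$, then the right derivative of this function at $0$ equals $\kappa\|a\|$ with $\kappa>0$. Equivalently, $\|Ra\pm b\|-R\|a\|$ decreases to $\kappa\|a\|$ as $R\to\infty$. Given $\delta>0$, choose an integer $R>\kappa$ with $\|(R-\kappa)a-b\|\le R\|a\|+\delta$, and put
$$p=a^{Rn}x,\qquad v=b^nx,\qquad v'=a^{\lfloor\kappa n\rfloor}b^nx.$$
By Lemma \ref{basic}(b) there is $u\in I(v',v)\cap I(v',x)$ with $d(v',u)\ge d(v',x)-d(v,x)-1$. Both $v'$ and $x$, and therefore also $u$, lie within distance $(R\|a\|+\delta)n+o(n)$ of $p$. On the other hand, $d(p,v)\ge(R+\kappa)\|a\|n-o(n)$. Thus $d(v,u)\ge(\kappa\|a\|-\delta)n-o(n)$. Since $d(v,v')=\kappa\|a\|n+o(n)$, we get $d(v',u)\le\delta n+o(n)$. Letting $n\to\infty$ and then $\delta\to0$ gives $\|b+\kappa a\|\le\|b\|$. By symmetry and convexity, $\|b+sa\|=\|b\|$ for $|s|\le\kappa$. So the norm is differentiable at $b$.

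The rest of the argument is symmetric in $a$ and $b$, so assume that the norm is differentiable at $a$. Given $\delta>0$, there is a positive integer $R$ with $0\le\|Ra\pm b\|-R\|a\|\le\delta$. By Lemma \ref{basic}(c), for large $n$ both $x$ and $b^nx$ lie within distance $6\delta n$ of the same layer of $I(a^{Rn}x,a^{-Rn}x)$. It follows that
$$\width(x,a^{2Rn}x)\ge(\|b\|-12\delta)n-o(n),$$
and, by \eqref{stable}, that
$$\width(x,b^nx)\le132\delta n+6.$$
The first inequality, for one small $\delta$, shows that $a$ is wide. The second, for all $\delta$, shows that $b$ is not. This is impossible, since $a=\gamma b\gamma^{-1}$.
\end{proof}

\end{document}
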